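\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\V{\mathcal V}
\def\RX{\mathcal R_X}
\def\m{\mathfrak m}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Equisingular Deformations of Quasihomogeneous Pairs]{Bruce-Roberts Numbers and Equisingular Deformations of Quasihomogeneous Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\C^n$ be a quasihomogeneous hypersurface, with singular locus of any dimension, and let $f$ be a function with finite Bruce-Roberts number which is quasihomogeneous for the same weights. We prove a relative version of Varchenko's theorem on the $\mu$-constant stratum: a deformation of $f$ is topologically trivial relative to $X$ if and only if, after a change of coordinates preserving $X$, it adds no terms of lower degree. The constancy of the Bruce-Roberts number, or of a single Euler characteristic, already forces this. The result holds for every $X$ if the degree of $f$ exceeds the sum of the weights. It holds for every $f$ if $X$ is, for instance, a locally quasihomogeneous free divisor, a tame arrangement, or a hypersurface with at most one-dimensional singular locus. In codimension two, a deformation with constant Bruce-Roberts number may have negative weight.
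\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:1}

Fix positive integer weights $w_1,\dots,w_n$ for the coordinates of $\C^n$, $n\geq 2$, and let $f$ be a quasihomogeneous polynomial of degree $a$ with an isolated critical point. Its Milnor number
\[\mu(f)=\dim_\C\frac{\O_n}{df(\Theta)},\]
where $\Theta$ denotes the module of germs of vector fields, does not change when small terms of degree at least $a$ are added to $f$. V.~I.~Arnol'd \cite{Ar1} conjectured that these terms account for all the moduli of $f$, and A.~N.~Varchenko \cite{Va} proved it by means of the mixed Hodge structure on the vanishing cohomology. His theorem reads as follows. Let the monomials $g_j$ form a basis of $\O_n/df(\Theta)$. Then, for small $u$, the function $f+\sum u_jg_j$ has a critical point near the origin with value zero and Milnor number $\mu(f)$ if and only if $u_j=0$ whenever $\deg g_j<a$.

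This result complements the theorem of K.~Saito \cite{Sa}. Saito's theorem tells which isolated singularities are quasihomogeneous, and Varchenko's describes their equisingular deformations. It shows that the $\mu$-constant stratum is smooth and that the weights persist along it. It is also the basis of the equimultiplicity theorem of G.-M.~Greuel \cite{Gr} and D.~O'Shea \cite{OS}.

In relative singularity theory one fixes a variety $X\subset(\C^n,0)$ and allows only the group $\RX$ of coordinate changes preserving it. If $\Theta_X$ is the module of vector fields tangent to $X$, the role of $\mu(f)$ is played by the Bruce-Roberts number \cite{BR}
\[\mu_X(f)=\dim_\C\frac{\O_n}{df(\Theta_X)}.\]
The pair $(f,X)$ is called relatively quasihomogeneous if $f$ and $X$ are quasihomogeneous for the same positive weights. C.~Bivi\`a-Ausina, K.~Kourliouros and M.~A.~S.~Ruas \cite{BKR} obtained a relative Saito theorem, which characterizes such pairs numerically when $f$ has multiplicity at least three or $X$ is an isolated hypersurface singularity. The subject of this paper is the relative form of Varchenko's theorem.

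\begin{defn}\label{def:1}
Let $(f,X)$ be relatively quasihomogeneous, with $\deg f=a$. A \emph{deformation} of $f$ is a holomorphic family $f_t$, $t\in(\C,0)$, with $f_0=f$ and $f_t(0)=0$. It is
\begin{itemize}
\item \emph{non-negative} if there is a holomorphic family $\phi_t\in\RX$, $\phi_0=\mathrm{id}$, such that $f_t\circ\phi_t$ contains no monomial of degree less than $a$;
\item \emph{good} if the ideals $df_t(\Theta_X)$ have no zeros in some punctured neighbourhood of the origin independent of $t$;
\item \emph{topologically trivial} if $f_t\circ\phi_t=f$ for a continuous family $\phi_t$ of homeomorphisms of $(\C^n,0)$ preserving $X$.
\end{itemize}
\end{defn}

When $\mu_X(f)<\infty$, non-negative deformations are topologically trivial, by the work of J.~Damon \cite{Da2} and of Ruas and J.~N.~Tomazella \cite{RT}. The question is whether the converse holds:

\medskip
\noindent\emph{Is a deformation which is topologically trivial, or along which $\mu_X$ is constant, necessarily non-negative?}
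\medskip

For a smooth hypersurface $X$ this reduces to Varchenko's theorem through Arnol'd's double cover \cite{Ar2}. For singular $X$, families with constant Bruce-Roberts number are studied in \cite{ART}, and criteria for the non-negativity of certain deformations are given in \cite{NOT}. We know of no general result for hypersurfaces with non-isolated singularities. In higher codimension the answer is negative.

\begin{ex}\label{ex:1}
With the weights $(1,2,2)$, let
\[X=\{z=y^9-x^{18}=0\},\qquad f_t=x^8+(y+tx)^3z+z^4.\]
Then $X$ is an isolated complete intersection singularity and $\mu_X(f_t)$ is constant, but $f_t$ is not non-negative. This is verified at the end of Section \ref{sec:2}.
\end{ex}

We therefore consider hypersurfaces. Recall (cf.\ \cite{OT}, \cite{Wa}) that $X=h^{-1}(0)$ is \emph{tame} if the module of logarithmic forms $\Omega^p(\log X)$ has projective dimension at most $p$ for every $p$. It is \emph{strongly Euler-homogeneous} at a point if $\delta(h)=h$ for some local vector field $\delta$ vanishing at that point. We write $M(g)$ for the Milnor fibre of a germ $g$ at the origin.

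\begin{thm}\label{thm:main}
Let $(f,X)$ be a relatively quasihomogeneous pair, where $X$ is a reduced hypersurface and $0<\mu_X(f)<\infty$. Suppose that
\begin{itemize}
\item[(a)] $\deg f>w_1+\dots+w_n$, or
\item[(b)] $X$ is tame, and is strongly Euler-homogeneous at every point at which $\Sing X$ has dimension at least two.
\end{itemize}
Then the following conditions on a deformation $f_t$ are equivalent:
\begin{enumerate}
\item the Euler characteristic of $M(f_t)\setminus X$ is constant;
\item $f_t$ is good;
\item $f_t$ is topologically trivial;
\item $f_t$ is non-negative.
\end{enumerate}
They hold whenever $\mu_X(f_t)$ is constant. In case \textup{(b)} they are equivalent to the constancy of $\mu_X(f_t)$.
\end{thm}

Case (a) puts no condition on the singularities of $X$. It applies, for example, whenever $f$ has multiplicity greater than $n$. Case (b) puts no condition on $f$, which may even be smooth. It contains all hypersurfaces with $\dim\Sing X\leq1$, hence all hypersurfaces when $n\leq 3$. It also contains all locally quasihomogeneous free divisors and all tame hyperplane arrangements.

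Let $\m\subset\O_n$ be the maximal ideal and put $\Theta_X^0=\Theta_X\cap\m\Theta$. Choose monomials $g_1,\dots,g_r$ forming a basis of $\m/df(\Theta^0_X)$, and consider the unfolding
\begin{equation}\label{eq:unf}
f_u=f+u_1g_1+\dots+u_rg_r.
\end{equation}

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main}, the germ of the set of parameters $u$ with $\chi(M(f_u)\setminus X)=\chi(M(f)\setminus X)$ is the linear space
\[S=\{u:\ u_j=0\text{ whenever }\deg g_j<\deg f\}.\]
The $\mu_X$-constant stratum is contained in $S$. In case \textup{(b)} it is equal to $S$, and so it is smooth.
\end{cor}

Our proof does not use a relative spectrum. In Section \ref{sec:2} we reduce the theorem to the study of polynomial families $F_t=f+(\text{lower terms})$, defined for all $t\in\C$, whose singular point does not split. In Section \ref{sec:3} we regard the equation $h$ of $X$ as a function on the smooth affine varieties $\{F_t=1\}$. Liouville's theorem, applied on the polar curve, shows that its critical values do not move. It follows that its direct image is constant in $t$, first as a complex of sheaves and then as a complex of mixed Hodge modules. Cases (a) and (b) are deduced from this in Section \ref{sec:4}, through Theorems \ref{thm:a} and \ref{thm:b} respectively.

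Two ideas are borrowed. The use of Hodge modules and of Laumon's formula to control a Kodaira-Spencer class follows M.~Popa and C.~Schnell \cite{PS1}, \cite{PS2}. The depth argument for tame hypersurfaces is adapted from \cite{OT}, \cite{CDFV} and \cite{Wa}.

Theorem \ref{thm:main} does not settle the question for every hypersurface pair. The case in which $X$ fails (b) and $\deg f\leq\sum w_i$ remains open. It requires $n\geq4$ and, for given weights, concerns only finitely many degrees.

\section{Bruce-Roberts Numbers and Euler Characteristics}\label{sec:2}

From now on $X=h^{-1}(0)$, where $h$ is reduced and quasihomogeneous of degree $b$, and $f$ is quasihomogeneous of degree $a$ with $0<\mu_X(f)<\infty$. Put
\[E=\sum w_ix_i\partial_{x_i},\qquad \Theta_h=\{\theta\in\Theta:\theta(h)=0\}.\]
Then $\Theta_X=\O_nE\oplus\Theta_h$ and $df(\Theta_X)=\langle f\rangle+df(\Theta_h)$. These modules have quasihomogeneous polynomial generators, which generate the corresponding sheaves on all of $\C^n$. By homogeneity, the origin is the only zero of $df(\Theta_X)$ in $\C^n$. We use the weighted norm $\rho(x)=(\sum|x_i|^{2N/w_i})^{1/2N}$, where $N$ is a common multiple of the weights.

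Let $\Lambda\subset T^*\C^n\times\C$ be the closure of
\[\{(x,\xi,s):\ h(x)\neq0,\ \xi=s\,dh(x)/h(x)\}.\]
It is irreducible of dimension $n+1$, and on it
\begin{equation}\label{eq:lambda}
\xi(E)=bs,\qquad \xi(\theta)=0\quad(\theta\in\Theta_h).
\end{equation}
The set $\Lambda\cap\{s=0\}$ contains the zero section and the conormal bundle of the smooth part of $X$.

Let $g$ be a germ at a point $p$ such that $dg(\Theta_X)$ has finite colength. By \eqref{eq:lambda}, the map
\[(\xi-dg(x),\,s):\Lambda\longrightarrow\C^{n+1}\]
is finite at $(p,dg(p),0)$ if this point belongs to $\Lambda$. We denote its local degree by $\nu_X(g,p)$, and we put $\nu_X(g,p)=0$ if the point does not belong to $\Lambda$. We write $\nu_X(g)=\nu_X(g,0)$.

\begin{prop}\label{prop:nu}
\begin{enumerate}
\item[(i)] If $g\in\m$ and $\mu_X(g)<\infty$, then
\[\nu_X(g)=(-1)^{n-1}\chi(M(g)\setminus X).\]
This number is a topological invariant of the pair $(g,X)$.
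\item[(ii)] Let $G_u$ be a holomorphic family of functions with $G_0=f$. There are neighbourhoods $U$ of $x=0$ and $P$ of $u=0$ such that
\[\sum_{p\in U}\nu_X(G_u,p)=\nu_X(f)\qquad(u\in P).\]
Moreover $\sum_{p\in U}\nu_X(G_u,p)\varphi(p)$ is holomorphic on $P$ for every holomorphic function $\varphi$ on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $j$ be the inclusion of $\C^n\setminus X$. By Ginsburg's theorem \cite[Theorem 3.2]{Gi}, the cycle cut out on $\Lambda$ by $s=0$ is the characteristic cycle of the perverse sheaf $j_!\Q[n]$. By the index formula (\cite{Gi}, \cite{Sab}), the multiplicity of an isolated intersection of this cycle with the graph of $dg$ is the dimension of the space of vanishing cycles of $g$ with coefficients in this sheaf. Since the stalk of $j_!\Q$ at the origin is zero, vanishing and nearby cycles agree there. This gives the formula. The nearby cycles depend only on the topological type of $(g,X)$.

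(ii) The map $(\xi-dG_u(x),s,u):\Lambda\times P\to\C^{n+1}\times P$ is locally a branched covering of degree $\nu_X(f)$. The second sum is the trace of $\varphi$, restricted to $\{0\}\times P$.
\end{proof}

The next statement collects the elementary implications of Theorem \ref{thm:main}. Its first part is contained in \cite{Da2} and \cite{RT}.

\begin{prop}\label{prop:easy}
A non-negative deformation is good and topologically trivial. A deformation with constant $\mu_X$ is good. A deformation which is good or topologically trivial has constant $\nu_X$.
\end{prop}

\begin{proof}
For the first assertion we may suppose that $f_t$ has no terms of degree less than $a$. Let $\delta_i$ be quasihomogeneous generators of $\Theta_X$, of degrees $c_i$. Since $\delta_i(f_t-f)=O(|t|\rho^{a+c_i})$, the function $Q=\sum\rho^{-2(a+c_i)}|\delta_i(f_t)|^2$ has a positive lower bound for small $t$ and small $x\neq0$. Hence $f_t$ is good. The vector field
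\begin{equation}\label{eq:v}
v=\partial_t-\frac{\partial_tf_t}{Q}\sum_i\rho^{-2(a+c_i)}\,\overline{\delta_i(f_t)}\,\delta_i
\end{equation}
is smooth for $x\neq0$, is tangent to $X$, annihilates $f_t$, and satisfies $v(\rho)=O(\rho)$. Its flow therefore extends continuously to $x=0$ and trivializes the family.

The second assertion follows from the semicontinuity $\sum_p\mu_X(f_t,p)\leq\mu_X(f)$. The third follows from Proposition \ref{prop:nu}, because $\nu_X(f_t,p)\neq0$ only at zeros of $df_t(\Theta_X)$.
\end{proof}

We now reduce the remaining implication to a global statement.

\begin{defn}\label{def:conc}
A \emph{lower family} is a polynomial
\[F(x,t)=F_t(x)=f+t^kq_k+t^{k+1}q_{k+1}+\dots+t^aq_a,\qquad k\geq1,\]
where $q_i$ is quasihomogeneous of degree $a-i$ and $q_k\neq0$. We call $q_k$ its \emph{leading coefficient}. We put $s=E(F)/b$ and
\[Z_F=\{(x,t)\in\C^{n+1}:\ (x,dF_t(x),s(x,t))\in\Lambda\}.\]
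The family is \emph{concentrated} if $x=0$ and $F=0$ at every point of $Z_F\cap\{s=0\}$.
\end{defn}

We give $t$ the weight $1$. Then $F$ is quasihomogeneous of degree $a$, and $Z_F$ is invariant under the action of $\C^*$.

\begin{prop}\label{prop:red}
Suppose that the leading coefficient of every concentrated lower family belongs to $df(\Theta^0_X)$. Then the germ of $\Sigma=\{u:\nu_X(f_u)=\nu_X(f)\}$ is contained in $S$, and every deformation with constant $\nu_X$ is non-negative.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:nu}(ii) to \eqref{eq:unf}, with $P$ a polydisc. The set $\Sigma\cap P$ is defined by the vanishing of the power sums $\sum_p\nu_X(f_u,p)p_i^m$, $m\geq1$, so it is closed and analytic. Since
\[\lambda^{-a}f_u(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)=f_{\lambda*u}(x),\qquad(\lambda*u)_j=\lambda^{\deg g_j-a}u_j,\]
the set $\Sigma$ is invariant under $u\mapsto\lambda*u$.

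Write $u=(u_-,u_+)$, where $u_-$ consists of the coordinates with $\deg g_j<a$. Suppose that there are points $u^{(i)}\in\Sigma$ tending to $0$ with $u_-^{(i)}\neq0$. Fix a small $\varepsilon>0$ and, for large $i$, choose $\lambda_i\in(0,1)$ with $\|(\lambda_i*u^{(i)})_-\|=\varepsilon$. The other coordinates of $\lambda_i*u^{(i)}$ tend to zero. Passing to a limit we obtain a point $u\in\Sigma\cap P$ with $u_-\neq0$ and $u_+=0$. Put
\[F=f+\sum_ju_j\,t^{a-\deg g_j}g_j.\]
For $|t|\leq1$ the function $F_t$ corresponds to a point of $\Sigma\cap P$. Hence $Z_F\cap\{s=0\}$ is contained in the $t$-axis near the origin, and by homogeneity it is so everywhere. As $F(0,t)=0$, the family $F$ is concentrated. Its leading coefficient is a non-zero linear combination of the $g_j$, so it does not belong to $df(\Theta^0_X)$. This contradiction proves the first assertion.

The second follows from the versality of \eqref{eq:unf} (cf.\ \cite{BR}, \cite{Da1}). Indeed, put $G=f_t+\sum u_jg_j$. The preparation theorem gives $\partial_tG=\delta(G)+\sum\alpha_j(u,t)g_j$, where $\delta$ is a family of vector fields in $\Theta^0_X$. Integrating, we obtain $f_t\circ\phi_t=f_{u(t)}$ with $\phi_t\in\RX$, $\phi_0=\mathrm{id}$ and $u(0)=0$. If $\nu_X(f_t)$ is constant, then $u(t)\in\Sigma$, and so $u(t)\in S$.
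\end{proof}

The vector fields constructed later will vanish at the origin for the following reason.

\begin{lem}\label{lem:bary}
Let $F$ be a lower family, and let $q_k=\theta(f)$ with $\theta\in\Theta$ quasihomogeneous of degree $-k$. Then $\theta(0)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $F$ is concentrated, $\nu_X(f)>0$ and $\theta\in\Theta_h$;
\item[(ii)] $f\in\m^2$ and no $F_t$ has a critical point other than the origin.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\theta$ has negative degree, $\psi_t=\exp(t^k\theta)$ is a polynomial automorphism, and $F_t\equiv f\circ\psi_t$ modulo $t^{k+1}$.

In case (i), the vector $\beta(g)=\sum_{p\in U}\nu_X(g,p)\,p$ depends holomorphically on the coefficients of a polynomial $g$ of degree at most $a$ close to $f$. Since $\psi_t$ preserves $h$, we obtain modulo $t^{k+1}$
\[0=\beta(F_t)\equiv\beta(f\circ\psi_t)=\nu_X(f)\,\psi_t^{-1}(0)\equiv-\nu_X(f)\,t^k\theta(0).\]
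In case (ii), apply the same argument to the sum of the critical points weighted by their Milnor numbers.
\end{proof}

Tameness enters only through the next proposition. Put
\[K^p=\ker(dh\wedge:\Omega^p\to\Omega^{p+1}).\]
Multiplication by $dh/h$ maps $\Omega^{p-1}(\log X)$ to $h^{-1}K^p$ with kernel $h^{-1}K^{p-1}$, and contraction with $E/b$ is a right inverse. Hence $\Omega^{p-1}(\log X)\cong K^{p-1}\oplus K^p$. Thus $X$ is tame if and only if
\begin{equation}\label{eq:tame}
\pd K^p\leq p-1\qquad(1\leq p\leq n).
\end{equation}

\begin{rem}
Condition \eqref{eq:tame} holds if $\dim\Sing X\leq1$. In that case the Koszul complex of $dh$ is exact in degrees at most $n-2$, and its truncations resolve $K^p$ for $p\leq n-2$. Moreover $K^{n-1}$ is a second syzygy and $K^n$ is free.
\end{rem}

\begin{prop}\label{prop:depth}
Let $X$ be tame. Then $\O_n/df(\Theta_h)$ has no non-zero submodule of finite length, and $\mu_X$ is constant along every good deformation.
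\end{prop}

\begin{proof}
Consider the complex $C_i=K^{n-i}$, $0\leq i\leq n-1$, with differential $df\wedge$. Since $K^{n-1}\cong\Theta_h$, we have $H_0(C)=\O_n/df(\Theta_h)$. Contraction with $\theta\in\Theta_h$ preserves $K^\bullet$ and is a null-homotopy for multiplication by $\theta(f)$. So the homology of $C$ is supported on the zero set of $df(\Theta_h)$, which has dimension at most one.

At a prime ideal of height $n-1$, the module $C_i$ has depth at least $i$ by \eqref{eq:tame}, and the homology has finite length. The acyclicity lemma of Peskine and Szpiro \cite{PSz} shows that $H_i(C)$ vanishes there for $i>0$. Thus these modules have finite length over $\O_n$. At $\m$ the depth of $C_i$ is at least $i+1$. By the same lemma $C$ is a resolution of $H_0(C)$, and counting depths along it shows that $H_0(C)$ has depth at least one.

Given a deformation, consider $C\otimes\O_{n+1}$ with differential $df_t\wedge$. Its reduction modulo $t$ has $H_1=0$, so $t$ is a non-zero-divisor on $\O_{n+1}/df_t(\Theta_h)$. By the first part, $t,E(f_t)$ is a regular sequence on this module, and hence so is $E(f_t),t$. Therefore $\O_{n+1}/df_t(\Theta_X)$ is free over $\C\{t\}$, and $\sum_p\mu_X(f_t,p)=\mu_X(f)$. For a good deformation only $p=0$ contributes.
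\end{proof}

\begin{proof}[Verification of Example \ref{ex:1}]
A linear change of coordinates replaces $(f_t,X)$ by $(f,X_t)$, where $f=f_0$ and $X_t=\{z=P=0\}$ with $P=(y-tx)^9-x^{18}$. Let $H$ be the module of vector fields annihilating $f$. By \cite[Proposition 2.1]{BKR},
\[\mu_{X_t}(f)=\mu(f)+\dim_\C\Theta/(\Theta_{X_t}+H).\]
Let $A=\C\{x,y\}/\langle P\rangle$. Evaluation on $(P,z)$ identifies $\Theta/\Theta_{X_t}$ with $\langle P_x,P_y\rangle A\oplus A$. The image of $H$ is generated by $(x^7P_y,0)$, $(y^3P_y,0)$ and $(-y^3P_x,8x^7)$. As $x$ and $P_y$ are non-zero-divisors of $A$,
\[\mu_{X_t}(f)=\mu(f)+\dim_\C\frac{A}{x^7A}+\dim_\C\frac{\langle P_x,P_y\rangle A}{P_yA}+\dim_\C\frac{A}{\langle x^7,y^3\rangle A}.\]
The first two dimensions do not depend on $t$, because the substitution $y\mapsto y+tx$ preserves $x$ and $\partial_y$. The third equals $21$, because $P\in\m^9\subset\langle x^7,y^3\rangle$.

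If $f_t$ were non-negative, then $\partial_tf_t|_{t=0}=x\partial_yf$, which has degree $7$, would be equal to $\theta(f)$ for some $\theta\in\Theta_X$ of degree $-1$. The module $H$ is generated in positive degrees, so $\theta=x\partial_y$. This vector field is not tangent to $X$.
\end{proof}

\section{Concentrated Families and Hodge-Theoretic Rigidity}\label{sec:3}

In this section $F$ is a concentrated lower family, and no assumption is made on the singularities of $X$. We put
\[\V=\{F=1\}\subset\C^{n+1},\qquad V_t=\{F_t=1\},\qquad\pi=(h,t):\V\longrightarrow\C^2.\]
Since $\Lambda$ contains the zero section, $F_t$ has no critical point other than the origin and no critical value other than zero. So $\V$ is smooth and $t:\V\to\C$ is a submersion. The key observation is the following.

\begin{lem}\label{lem:liou}
The function $\partial_tF$ vanishes on $Z_F\setminus\{h=0\}$.
\end{lem}

\begin{proof}
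The set $Z_F$ is isomorphic to a subset of $\Lambda\times\C$ defined by $n$ equations, so its components have dimension at least two. The map $(s,t):Z_F\to\C^2$ is quasihomogeneous and by \eqref{eq:lambda} it has no zero other than the origin. Hence it is finite, each component is a surface mapping onto $\C^2$, and
\begin{equation}\label{eq:growth}
\rho(x)=O(|s|^{1/a}+|t|)\quad\text{on }Z_F.
\end{equation}
By continuity it suffices to prove that $\partial_tF$ vanishes on every irreducible curve $\Gamma\subset Z_F\cap\{t=t_0\}$, $t_0\neq0$, on which $h$ is not identically zero.

On the normalization of $\Gamma$ the function $s$ is non-constant, and
\[dF=s\,\frac{dh}{h}.\]
At a zero of $s$ we have $h=F=0$, because $F$ is concentrated. There $dh/h$ has a simple pole, so $F$ and $s$ vanish to the same order. Thus $F/s$ is a regular function on this affine curve. Euler's identity reads
\[aF=bs+t_0\,\partial_tF,\]
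and \eqref{eq:growth} gives $\partial_tF=O(|s|^{(a-1)/a})$ at infinity. So $F/s$ tends to $b/a$ at every point at infinity, and is therefore equal to $b/a$. Euler's identity now gives $\partial_tF=0$ on $\Gamma$.
\end{proof}

\begin{cor}\label{cor:crit}
If $x$ is a critical point of $h|_{V_t}$, then $(x,t)$ is a critical point of $h|_\V$.
\end{cor}

\begin{proof}
We have $dh(x)=\lambda\,dF_t(x)$, and we may suppose that $\lambda\neq0$. If $h(x)=0$, then $x$ is a smooth point of $X$ at which $dF_t$ is conormal to $X$. Then $(x,t)\in Z_F\cap\{s=0\}$, which contradicts $F=1$. So $h(x)\neq0$ and $(x,t)\in Z_F$. By Lemma \ref{lem:liou}, $dh=\lambda\,dF$ at $(x,t)$.
\end{proof}

Let $(c,t)$ be the coordinates of $\C^2$, let $(\gamma,\tau)$ be the dual coordinates on $T^*\C^2$, and put $\pr(c,t)=c$.

\begin{thm}\label{thm:top}
For $\mathcal K=R\pi_*\Q_\V$, the adjunction morphism $\pr^{-1}R\pr_*\mathcal K\to\mathcal K$ is an isomorphism.
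\end{thm}

\begin{proof}
By \cite[Propositions 5.4.5 and 2.7.8]{KS}, it suffices to show that the microsupport of $\mathcal K$ is contained in $\{\tau=0\}$. We do this over a bounded disc $\Delta$ centred at $t=0$, and write $\V_\Delta$ for the part of $\V$ over $\Delta$.

We first trivialize $\pi$ at infinity. Let $\theta_i$ be quasihomogeneous generators of $\Theta_h$, of degrees $c_i$. Define $Q$ and $v$ as in \eqref{eq:v}, with $F_t$ and $\theta_i$ in place of $f_t$ and $\delta_i$. The functions $f$ and $\theta_i(f)$ have no common zero on $\{\rho=1\}$. Hence, for small $\varepsilon>0$, the function $Q$ is positive on the compact set $\{\rho=1,\ |F|\leq\varepsilon,\ |t|\leq\varepsilon\}$. Both $Q$ and $v(\rho)$ are invariant under the action of the positive reals. So $v$ is smooth, and $v(\rho)$ is bounded, on
\[\{x\neq0,\ |F|\leq\varepsilon\rho^a,\ |t|\leq\varepsilon\rho\}.\]
This set contains all points of $\V_\Delta$ where $\rho$ is large. Moreover $v(F)=v(h)=0$ and $v(t)=1$.

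For $y\in V_0$ with $\rho(y)>R_0$, where $R_0$ is large, and for $z\in\Delta$, let $\Psi(y,z)$ be the image of $(y,0)$ under the time-one flow of the real vector field $zv+\overline{zv}$. Then
\[\Psi:(V_0\cap\{\rho>R_0\})\times\Delta\longrightarrow\V_\Delta\]
is a diffeomorphism onto an open subset, and $\pi(\Psi(y,z))=(h(y),z)$. The map $\Psi$ changes $\rho$ by a bounded amount. Flowing backwards shows that its image contains all points where $\rho$ is large.

Choose a regular value $R>R_0$ of $\rho|_{V_0}$ and put
\[B=\Psi(\{\rho\geq R\}\times\Delta),\qquad A=\V_\Delta\setminus\Psi(\{\rho>R\}\times\Delta).\]
These closed sets cover $\V_\Delta$. The set $A$ is a manifold with boundary $A\cap B$, and it is proper over $\Delta$. On $B$ and on $A\cap B$ the map $\pi$ is a product with $\Delta$, so the microsupports of $R\pi_*\Q_B$ and $R\pi_*\Q_{A\cap B}$ lie in $\{\tau=0\}$. By the Mayer-Vietoris triangle it remains to treat $R\pi_*\Q_A$.

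Let $(\gamma,\tau)$ be a covector in its microsupport. By the estimate for proper direct images \cite[Proposition 5.4.4]{KS}, the form $\operatorname{Re}(\gamma\,dh+\tau\,dt)$ either vanishes at a point of $A$ or is conormal to $A\cap B$ at some point. In the second case, evaluation on the directions of $\Delta$ gives $\tau=0$. In the first case either $\gamma=0$, or the point is critical for $h|_{V_t}$ and $dh=0$ there by Corollary \ref{cor:crit}. Either way $\tau\,dt=0$, so $\tau=0$.
\end{proof}

Hodge theory now turns the set-theoretic Corollary \ref{cor:crit} into a statement about ideals.

\begin{thm}\label{thm:hodge}
Let $p$ be an isolated critical point of $h|_{V_0}$, and let $(y_1,\dots,y_{n-1},t)$ be local coordinates on $\V$ centred at $(p,0)$. Then
\[\partial_th\in\langle\partial_{y_1}h,\dots,\partial_{y_{n-1}}h\rangle\subset\C\{y,t\}.\]
\end{thm}

\begin{proof}
We use M.~Saito's theory \cite{MSa}. The morphism of Theorem \ref{thm:top} underlies an adjunction morphism in the derived category of algebraic mixed Hodge modules. The latter is then also an isomorphism, since the functor to constructible complexes is conservative. Hence every cohomology module $\mathcal N^i$ of $\pi_*\Q^H_\V[n]$ is a pull-back by $\pr$. As a filtered $\mathcal D$-module it is an exterior product with $\O_\C$, so $\partial_t$ preserves each step of its Hodge filtration. Thus, writing $\gr$ for the associated graded sheaf on the cotangent bundle,
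\begin{equation}\label{eq:tau}
\tau\cdot\gr\mathcal N^i=0\qquad\text{for all }i.
\end{equation}

Choose an open embedding $j:\V\to\overline\V$ into a smooth variety, with complement a divisor, such that $\pi$ extends to a projective morphism $\overline\pi:\overline\V\to\C^2$. Let $\mathcal M=j_*\Q^H_\V[n]$, and consider the natural maps
\[T^*\overline\V\xleftarrow{\ \varrho\ }\overline\V\times_{\C^2}T^*\C^2\xrightarrow{\ \varpi\ }T^*\C^2.\]
The filtered direct image of $\mathcal M$ by $\overline\pi$ is strict \cite[Theorem 2.14]{MSa}. Laumon's formula (\cite{La}, see also \cite{PS1}) therefore gives isomorphisms of coherent sheaves on $T^*\C^2$
\[\gr\mathcal N^i\cong R^i\varpi_*\mathcal G,\]
where $\mathcal G$ is the complex $L\varrho^*\gr\mathcal M$ twisted by a line bundle.

Over $\V$ the sheaf $\gr\mathcal M$ is the structure sheaf of the zero section. So near $(p,0)$ the complex $\mathcal G$ is the Koszul complex of
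\[\gamma\,\partial_{y_1}h,\ \dots,\ \gamma\,\partial_{y_{n-1}}h,\ \tau+\gamma\,\partial_th.\]
Let $\tilde p$ be the point over $(p,0)$ with $(\gamma,\tau)=(1,0)$. These functions vanish at $\tilde p$ by Corollary \ref{cor:crit}. They form a regular sequence there, since $p$ is an isolated critical point. Thus the only cohomology of the analytic stalk of $\mathcal G$ at $\tilde p$ is
\[W=\C\{y,t,\gamma-1\}/\langle\partial_{y_1}h,\dots,\partial_{y_{n-1}}h\rangle,\]
on which $\tau$ acts as $-\gamma\,\partial_th$.

The point $\tilde p$ is isolated in the intersection of the support of $\mathcal G$ with its fibre under $\varpi$. Since $\varpi$ is proper, $W$ is a direct summand of the analytic stalk of $\bigoplus_iR^i\varpi_*\mathcal G$ at $\varpi(\tilde p)$. By \eqref{eq:tau}, $\partial_th$ is zero in $W$. Setting $\gamma=1$ concludes the proof.
\end{proof}

\section{Relative Varchenko Theorems}\label{sec:4}

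We now verify the hypothesis of Proposition \ref{prop:red} in the two cases of Theorem \ref{thm:main}. We write $V=V_0=\{f=1\}$. In case (a) the idea is that a non-trivial concentrated family would squeeze all the topology of $V$ into a thin neighbourhood of a divisor, and that a holomorphic form of top degree prevents this.

\begin{thm}\label{thm:a}
Let $X$ be any reduced quasihomogeneous hypersurface, and suppose that $a>\sum w_i$. Then the leading coefficient of every concentrated lower family belongs to $df(\Theta_X^0)$.
\end{thm}

\begin{proof}
Let $F$ be such a family. We proceed in three steps.

\smallskip
\noindent(1) \emph{Straightening $F$.}
The hypothesis implies $f\in\m^2$. The origin is the only critical point of $F_t$, so $\mu(F_t)=\mu(f)$, and $F_t(0)=0$. The family is induced from the miniversal unfolding of $f$ by a curve of the form $t^k[q_k]+O(t^{k+1})$ in $\O_n/df(\Theta)$. This curve lies in the $\mu$-constant stratum. As $\deg q_k<a$, Varchenko's theorem gives $[q_k]=0$. So $q_k=\theta(f)$ for a vector field $\theta$ of degree $-k$, and $\theta(0)=0$ by Lemma \ref{lem:bary}(ii).

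The family $F_t\circ\exp(-t^k\theta)$ is congruent to $f$ modulo $t^{k+1}$, and again its only critical point is the origin, with value zero. Repeating the argument finitely many times, we obtain
\[F_t=f\circ\phi_t,\qquad\phi_t=\mathrm{id}+t^k\theta+O(t^{k+1}),\]
where $(\phi_t(x),t)$ is a quasihomogeneous polynomial automorphism of $\C^{n+1}$. It identifies $\V$ with $V\times\C$, and $h$ with
\[H_t=h\circ\phi_t^{-1}=h+th_1+\dots+t^mh_m,\qquad h_m\neq0.\]
If $m=0$, then $\theta(h)=0$ and the theorem follows. Suppose that $m\geq1$. Since $h_m$ is quasihomogeneous, it does not vanish identically on any component of $V$.

\smallskip
\noindent(2) \emph{A class which vanishes near a divisor.}
Let $\omega=dx_1\wedge\dots\wedge dx_n/df$. As $f$ is a submersion on the shell $\{1\leq\rho\leq2\}$, the integrals of $|\omega|^2$ over the fibres of $f$ in this shell are bounded. By rescaling, the integral over $V\cap\{2^i\leq\rho\leq2^{i+1}\}$ is $O(4^{i(\sum w_l-a)})$. So $\omega$ is square integrable on $V$, and it extends to a holomorphic $(n-1)$-form on a smooth projective compactification $\overline V$ with normal crossing boundary. Logarithmic forms inject into cohomology \cite[3.2.13]{De2}, so $[\omega]\neq0$ in $H^{n-1}(V,\C)$.

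Let $Y=(\overline V\setminus V)\cup(V\cap\{h_m=0\})$. This is a projective variety of dimension $n-2$, so the $(n-1)$-st step of the Hodge filtration on its cohomology is zero \cite[8.2.4]{De3}. Hence $[\omega]$ restricts to zero on $Y$, and also on an open neighbourhood $O\subset\overline V$ which deformation retracts onto $Y$.

\smallskip
\noindent(3) \emph{The contradiction.}
By Theorem \ref{thm:top}, $\mathcal K=\pr^{-1}\mathcal L$ for an algebraically constructible complex $\mathcal L$ on $\C$. Choose $R$ such that $\mathcal L$ is locally constant on $\{|c|>R/2\}$. Then $\mathcal L$ has the same hypercohomology on $\C$ and on $\{|c|<R\}$. Consequently, for \emph{every} open disc $D$ in the $t$-line, the restriction
\[H^{n-1}(V\times D,\C)\longrightarrow H^{n-1}(T_D,\C),\qquad T_D=\{(y,t)\in V\times D:\ |H_t(y)|<R\},\]
is an isomorphism.

The set $\overline V\setminus O$ is a compact subset of $V$ on which $h_m$ has no zeros. Therefore $|H_t|\geq R$ on it when $|t|$ is large. If $D$ is far enough from the origin, then $T_D\subset O\times D$, and the non-zero class $[\omega]$ restricts to zero on $T_D$. This contradiction shows that $m=0$.
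\end{proof}

In case (b) the variety $V$ need not carry any such form. We use Theorem \ref{thm:hodge} instead.

\begin{thm}\label{thm:b}
Suppose that $X$ satisfies condition \textup{(b)} of Theorem \ref{thm:main}. Then $\nu_X(f)>0$, and the leading coefficient of every concentrated lower family belongs to $df(\Theta_X^0)$.
\end{thm}

\begin{proof}
Let $F$ be a concentrated lower family, and let $\Gamma$ be the zero set of $df(\Theta_h)$. It is $\C^*$-invariant and meets $\{f=0\}$ only at the origin. So $\Gamma\setminus\{0\}$ is a finite union of orbits, each of which meets $V$, and $\Gamma\cap V$ is finite. Fix $p\in\Gamma\cap V$.

\smallskip
\noindent(1) \emph{The function $h|_V$ has at most an isolated critical point at $p$.}
The critical points of $h|_V$ outside $X$ belong to the finite set $\Gamma\cap V$. Those on $X$ belong to $\Sing X$, since $f$ is transverse to the smooth part of $X$ away from the origin. So we may suppose that $p\in X$.

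If $\delta(h)=h$ for a vector field $\delta$ vanishing at $p$, then $E-b\delta$ annihilates $h$, while $(E-b\delta)(f)(p)=a\neq0$. This contradicts $p\in\Gamma$. Thus $X$ is not strongly Euler-homogeneous at $p$, and by hypothesis $\dim_p\Sing X\leq1$. As $\Sing X$ is a union of orbits and these are transverse to $V$, the claim follows.

\smallskip
\noindent(2) \emph{The function $q_k$ belongs to $df(\Theta_h)$ near $p$.}
Let $J\subset\O_{\V,(p,0)}$ be the ideal generated by the derivatives of $h$ along the fibres of $t$. Near $(p,0)$ the vector field
\[\partial_t-\frac{\partial_tF}{E(F)}\,E\]
is holomorphic and tangent to $\V$. By Theorem \ref{thm:hodge} it sends $h$ into $J$; this is trivially true if $p$ is not critical. Hence
\[h\,\partial_tF=t^{k-1}h\,(kq_k+O(t))\in J.\]
By Step (1), $\O_{\V,(p,0)}/J$ is zero or a one-dimensional complete intersection with parameter $t$. So we may cancel $t^{k-1}$ and then set $t=0$. We find a germ of a vector field $\zeta$ on $(V,p)$ with $\zeta(h)=hq_k$.

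Along $V$, the vector field $\eta=q_kE-b\zeta$ satisfies $\eta(h)=0$ and $\eta(f)=aq_k$. Using the action of $\C^*$, extend it to a neighbourhood of $p$ in $\C^n$ as a vector field of degree $-k$. Both identities persist by homogeneity, which proves the claim.

\smallskip
\noindent(3) \emph{Conclusion.}
By Step (2) and homogeneity, the class of $q_k$ modulo $df(\Theta_h)$ is supported at the origin. By Proposition \ref{prop:depth} it is zero. So $q_k=\theta(f)$ for some $\theta\in\Theta_h$ of degree $-k$.

If $\nu_X(f)$ were zero, then for every lower family the closed invariant set $Z_F$ would miss the origin, and hence would be empty. In particular $f+t^a$ would be concentrated. What we have just proved would give $1\in df(\Theta_h)$, contrary to $\mu_X(f)>0$. Thus $\nu_X(f)>0$, and Lemma \ref{lem:bary}(i) gives $\theta\in\Theta_X^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
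By Proposition \ref{prop:nu}(i), condition (1) means that $\nu_X(f_t)$ is constant. Proposition \ref{prop:easy} shows that (4) implies (2) and (3), that each of these implies (1), and that the constancy of $\mu_X$ implies (2). Theorems \ref{thm:a} and \ref{thm:b}, together with Proposition \ref{prop:red}, show that (1) implies (4). In case (b), condition (2) implies the constancy of $\mu_X$ by Proposition \ref{prop:depth}.

For the corollary, Proposition \ref{prop:red} gives $\Sigma\subset S$. The $\mu_X$-constant stratum is contained in $\Sigma$, by the semicontinuity used in Proposition \ref{prop:easy}. Every line through the origin of $S$ defines a non-negative deformation. Its germ therefore lies in $\Sigma$ and, in case (b), in the $\mu_X$-constant stratum. Since both sets are analytic, the reverse inclusions follow.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} is of interest even when $f$ is smooth. Then $X\cap f^{-1}(0)$ is a hypersurface in $\C^{n-1}$, in general with non-isolated singularities, and $\nu_X(f)$ is, up to sign, the reduced Euler characteristic of the nearby section $X\cap M(f)$. For a free divisor $X$ this is the singular Milnor number of Damon and D.~Mond \cite{DM}. Under condition (b), the deformations of the section which keep this number constant are exactly the non-negative ones.
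\end{rem}

\end{document}
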